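# A short proof of Sodin's theorem on the spectral edge of random band matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sodin proved that the extreme eigenvalues of a periodic random band matrix of size $N$ and bandwidth $W\gg N^{5/6}$ converge to the Airy point process. We give a short proof under the same hypotheses. We compare ordinary moments with those of the GOE or GUE, one Wick pairing at a time. After averaging over the exponents, the errors are summed by a crude count of ribbon graphs that ignores their faces. No limiting moment is computed, and the only input from random matrix theory is the edge limit of the Gaussian ensembles. The same estimates give Sodin's two companion theorems on narrower bands.

## 1. Introduction

Let $1\le W\le N/2$, and let $G$ be the graph on $\mathbb Z/N\mathbb Z$ that joins distinct points at cyclic distance at most $W$. Let $H$ be the Hermitian matrix supported on the edges of $G$ whose entries there are independent up to symmetry, and are uniform signs ($\beta=1$) or uniform phases ($\beta=2$). Let $\alpha_1\ge\dots\ge\alpha_N$ be the eigenvalues of $H/(2\sqrt{2W})$. We write $\mathcal A_\beta$ for the Airy point process, and $\Xi(h)$ for the integral of $h$ against a measure $\Xi$.

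The main theorem of Sodin's paper is the following.

**Theorem 1** ([So, Theorem 1.1]). *Suppose $W/N^{5/6}\to\infty$. Put $\xi_i=2N^{2/3}(\alpha_i-1)$ and $\Xi_N=\sum_i\delta_{\xi_i}$. Then $\Xi_N(h)\to\mathcal A_\beta(h)$ in distribution for every continuous $h$ whose support is bounded below, and $\xi_1$ converges in distribution to the Tracy–Widom law $TW_\beta$. The same holds at the left edge.*

Sections 2–5 prove Theorem 1. Section 6, which is not needed for it, deduces the other two theorems of [So] from the same lemmas.

### Previous proofs

Sodin expands Chebyshev polynomials of $H$ in non-backtracking paths. His proof uses:

- the classification and enumeration of diagrams by Feldheim and Sodin [FS];
- asymptotics for each diagram, obtained by counting lattice points in a polytope;
- an Erdős–Turán inequality and Levitan's uniqueness argument, for which he also indicates a Laplace transform alternative;
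- Soshnikov's universality theorem for Wigner matrices [Sos], to identify the limit.

Liu and Zou extended the method to higher dimensions and to the critical bandwidth [LZ1], and then to general variance profiles and symmetric subgaussian entries [LZ2, LZ3]. The route of [LZ2, LZ3] is the most direct one I know. It derives a ribbon graph expansion for Chebyshev moments of Gaussian matrices, proves bounds and asymptotics for each diagram function, and passes to non-Gaussian entries by a further graph reduction. These results are much more general than Theorem 1. Yang and Yin [YY] study the edge of complex Gaussian block band matrices by resolvent methods.

### What is new

The contribution is the proof. Its core is Proposition 5, a non-asymptotic comparison of ordinary moments with error $O(N^{5/6}/W)$. Three devices make it short.

1. **Averaging the exponents.** The exponents in $\prod_i\operatorname{tr}H^{m_i}$ are the face perimeters of a ribbon graph. Once each is averaged over a window of length of order $N^{2/3}$, only the total number of edges matters. One count then handles any number of traces and both values of $\beta$. The average also separates the two spectral edges.
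2. **The critical bandwidth as a majorant.** The error in each term is bounded by a constant times $N^{5/6}/W$ times a majorant taken at bandwidth $N^{5/6}$. So we need no asymptotics for any diagram.
3. **A sandwich for signs and phases.** Their moments lie between two sums over the Gaussian Wick pairings. A union bound controls the gap.

The proof uses none of the four ingredients listed above, and no Chebyshev polynomials or non-backtracking paths.

Several ideas are borrowed. Reading edge statistics from high powers is the method of [Sos]. The reduction of a graph to its kernel goes back to Wright [Wr]; see [CMS] for maps and Okounkov [O] for the GUE edge. Running a random walk along each kernel edge is Sodin's idea. Summing labels along a spanning tree, comparing two profiles diagram by diagram, and relaxing face constraints in upper bounds for Chebyshev moments all appear in [LZ3].

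### The Gaussian input

Let $Y$ be the $N\times N$ GOE or GUE matrix, normalized by
$$\mathbb E\,Y_{xy}Y_{x'y'}=\frac1{4N}\big(\delta_{xy'}\delta_{yx'}+\mathbf 1_{\beta=1}\,\delta_{xx'}\delta_{yy'}\big).$$
We use the following classical result [F, TW1, TW2]; see also [AGZ, Chapter 3].

**(G)** *The process $\Xi_N$ formed from the eigenvalues of $Y$ converges in distribution, in the vague topology, to $\mathcal A_\beta$. This process is Pfaffian ($\beta=1$) or determinantal ($\beta=2$) with a locally bounded kernel, and its largest point has law $TW_\beta$.*

By Hadamard's inequality, the $k$-point function of $\mathcal A_\beta$ on a bounded interval is at most $(C\sqrt k)^k$. Hence the number of points in such an interval has finite exponential moments.

**Conventions.** We assume $W\ge4$. Positive constants $C,c$ may change from line to line and never depend on $N$ or $W$. Let $d$ be the degree of $G$, and put $X=H/(2\sqrt d)$. We have $d=2W$ unless $W=N/2$, when $d=N-1$. A factor $1+O(1/N)$ does not affect our statements, so from now on the $\alpha_i$ are the eigenvalues of $X$. Since $-X$ has the same law as $X$, we treat only the right edge.

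## 2. The random walk and the moment expansion

Let $S$ be the transition matrix of simple random walk on $G$. Its entries are $0$ or $1/d$.

**Lemma 1.** *There is an absolute constant $C_0\ge1$ such that, for all $\ell\ge1$ and all $x,y$,*
$$\Big|(S^\ell)_{xy}-\frac1N\Big|\le\frac{C_0}{W\sqrt\ell}.$$

*Proof.* The case $\ell=1$ is clear. The Fourier basis diagonalizes $S$, with eigenvalues $\hat S(j)$, $-N/2<j\le N/2$. Put $z=W|j|/N$. We claim that $|\hat S(j)|\le(1+cz^2)^{-1/2}$.

If $W=N/2$, then $\hat S(j)=-1/(N-1)$ for $j\ne0$, and the claim is clear. Otherwise
$$\hat S(j)=\frac1W\sum_{u=1}^W\cos\frac{2\pi ju}{N}.$$
For $z\ge1$, summing the geometric series gives $|\hat S(j)|\le1/(2z)$. For $z\le1$, the terms with $u\le W/4$ have modulus at most $1-c(zu/W)^2$, so $|\hat S(j)|\le1-cz^2$. This proves the claim.

Bernoulli's inequality now gives
$$|\hat S(j)|^\ell\le\big(1+c\,\ell\, W^2j^2/N^2\big)^{-1}\qquad(\ell\ge2).\tag{1}$$
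Comparison with an integral yields $N^{-1}\sum_{j\neq0}|\hat S(j)|^\ell\le C/(W\sqrt\ell)$. ∎

Take $k$ oriented polygons with $m_1,\dots,m_k$ sides, each with a marked corner, where $\sum m_i=2n$. A *gluing* $\Gamma$ pairs the sides and identifies the two sides of each pair. For $\beta=2$ they are identified in opposite directions, and for $\beta=1$ in either direction. The glued sides form a multigraph with $n$ edges, drawn on a closed surface. Let $V$ be its vertex set, and put
$$w_0(\Gamma)=N^{|V|-n},\qquad w(\Gamma)=\sum_{x:V\to\mathbb Z/N\mathbb Z}\ \prod_{\text{edges }uv}S_{x_ux_v}.$$
Let $w_*(\Gamma)$ be the part of $w(\Gamma)$ coming from labellings $x$ that send distinct edges of $\Gamma$ to distinct edges of $G$.

**Lemma 2.** *Summing over all gluings of the $k$ polygons,*
$$\mathbb E\prod_i\operatorname{tr}Y^{m_i}=4^{-n}\sum_\Gamma w_0(\Gamma),$$
$$4^{-n}\sum_\Gamma w_*(\Gamma)\ \le\ \mathbb E\prod_i\operatorname{tr}X^{m_i}\ \le\ 4^{-n}\sum_\Gamma w(\Gamma).$$
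*Both expectations vanish if $\sum m_i$ is odd.*

*Proof.* The identity is Wick's formula, and the last assertion follows from symmetry.

Expand the traces of $X$ as a sum over labellings of the corners of the polygons in which every side maps to an edge of $G$. A labelling contributes $(4d)^{-n}$ if every edge of $G$ is traversed an even number of times ($\beta=1$), or equally often in both directions ($\beta=2$). Otherwise it contributes $0$. So it contributes exactly when it is compatible with at least one gluing, which gives the upper bound.

A labelling counted in some $w_*(\Gamma)$ traverses each edge of $G$ twice or not at all. It is therefore compatible with only one gluing, which gives the lower bound. ∎

## 3. The weight of one gluing

A *map* is a connected multigraph drawn on a closed surface, orientable or not, so that all faces are discs. It carries a distinguished oriented corner, the *root*, and is considered up to homeomorphism. Equivalently, it is a rooted ribbon graph whose bands may be twisted [MT, Chapter 3]. The root rules out nontrivial automorphisms. The *rank* of a map with $n$ edges is $r=n-|V|+1$. Let $\mathcal M_n$ be the set of maps with $n$ edges, and $\mathcal M_{n,r}$ the subset of rank $r$.

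Delete non-root leaves of a map until none remain; this gives its *core*. Then suppress the non-root vertices of degree two; this gives its *kernel*, a map of the same rank. For $r=0$ the kernel is a point. Conversely, a map is obtained from its kernel in exactly one way by two steps.

- Replace each kernel edge $e$ by a path of length $\ell_e\ge1$. Put $L=\sum_e\ell_e$.
- Plant a plane tree, possibly with no edges, in each of $2L+1$ *slots*. The slots are the corners of the core, the root corner being split in two by the root.

Fix a spanning tree in every kernel. The paths that replace the $r$ remaining kernel edges are called *chords*. Every cycle of the map contains a whole chord. In particular, **a map with a loop or a multiple edge has a chord of length at most 2.**

Each component of a gluing is a map, rooted at the marked corner of its first polygon. Suppose $\Gamma$ has $p$ components, whose chords together have lengths $\ell_1,\dots,\ell_r$. Then $w_0(\Gamma)=N^{p-r}$. Define
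$$\bar w(\Gamma)=N^p\prod_{i=1}^r\Big(\frac1N+\frac{C_0}{W\sqrt{\ell_i}}\Big),\qquad D(\Gamma)=\sum_{v\in V}\deg(v)^2 .$$

**Lemma 3.** *Every gluing satisfies $|w-w_0|\le\bar w-w_0$, and hence $w\le \bar w$. If it has no loops or multiple edges, then*
$$w-w_*\le4\bar w\,\Big(\frac Dd+\frac{n^2}{d^2}\Big).$$

*Proof.* Let $Q$ be a set of at most four vertices. For each vertex of $Q$, mark the nearest core vertex. If chord $i$ has $j_i$ marks in its interior, choose in it a segment with no interior marks and of length
$$\ell_i'\ge\ell_i/(j_i+1)\ge2^{-j_i}\ell_i .$$
Call its endpoints $u_i,v_i$. Remove the interiors of these segments, together with the trees planted there. What remains is a forest with $p$ components that contains $Q$.

Sum over the labels of the removed vertices. For any function $g$ of the labels on $Q$, we get
$$\sum_xg(x)\prod_{\text{edges }uv}S_{x_ux_v}=N^p\,\mathsf E\Big[g(x)\prod_{i=1}^r(S^{\ell_i'})_{x_{u_i}x_{v_i}}\Big].\tag{2}$$
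Here $\mathsf E$ refers to the random walk indexed by the forest. The roots have independent uniform labels, and every other label is obtained from its parent's by an independent step of $S$.

Take $Q=\varnothing$ and $g=1$, so that $\ell_i'=\ell_i$. Write each factor in (2) as $1/N$ plus an error, expand, and apply Lemma 1. This gives $|w-w_0|\le\bar w-w_0$.

Next let $Q$ consist of the endpoints of two distinct edges, and let $g$ indicate that these edges have the same image. Since $\sum j_i\le4$, Lemma 1 bounds (2) by $4\bar w\,\mathsf Eg$. Reveal the labels one at a time, parents before children. Given the past, each label takes any prescribed value with probability at most $1/d$.

If the two edges share a vertex, their other endpoints must receive the same label, so $\mathsf Eg\le1/d$. There are at most $D$ such pairs. If the edges are disjoint, two disjoint pairs of vertices must receive equal labels, in one of two ways, so $\mathsf Eg\le2/d^2$. There are at most $n^2/2$ such pairs. A union bound finishes the proof. ∎

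## 4. Counting maps without their faces

**Lemma 4.** *There is an absolute constant $C$ such that, for every $q:\mathbb N\to[0,\infty)$ and $1\le r\le n$,*
$$4^{-n}\sum_{M\in\mathcal M_{n,r}}\frac{D(M)}n\prod_{i=1}^rq(\ell_i)\ \le\ n^{-3/2}\Big[Cn\sum_{\ell\ge1}q(\ell)\,e^{-\ell\sqrt{r/n}}\Big]^r.\tag{3}$$
*For $r=0$ the left side is at most $Cn^{-3/2}$.*

*Proof. Kernels.* Let $r\ge1$. If a kernel has $v$ non-root vertices, it has $v+r$ edges. Counting degrees gives $2(v+r)\ge3v+1$, so $v\le2r-1$.

Cut in the middle the $r$ edges outside the spanning tree. The result is a rooted plane tree with at most $4r$ vertices. To recover the kernel, it suffices to specify the $2r$ new leaves, their pairing, and which of the $r$ joins are twisted. So the number of kernels of rank $r$ is at most
$$4^{4r}\cdot2^{4r}\cdot(2r)^r\cdot2^r\le(Cr)^r.$$

*Planted trees.* Fix the kernel and the lengths $\ell_e$. The planted trees form an ordered forest of $2L+1$ plane trees, with $n-L$ edges and $n+L+1$ vertices. Encode it by the numbers $c_1,c_2,\dots$ of children of its vertices, in depth-first order.

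There are $\binom{2n}{n-L}$ sequences of $n+L+1$ nonnegative integers with sum $n-L$. By the cycle lemma [St, §5.3], exactly $2L+1$ of the $n+L+1$ cyclic shifts of each sequence encode a forest. So the number of forests is
$$B(n,L)=\frac{2L+1}{n+L+1}\binom{2n}{n-L}\le\frac{C\,4^n}{n}\,e^{-L^2/4n}.\tag{4}$$
The inequality follows from $\binom{2n}n\le4^n/\sqrt n$ and
$$\binom{2n}{n-L}\Big/\binom{2n}n=\prod_{i=1}^L\Big(1-\frac{2i-1}{n+i}\Big)\le e^{-L^2/2n}.$$
We set $B(n,L)=0$ for $L>n$.

A core vertex has at most $6r+1$ slots, so Cauchy–Schwarz gives $D\le(6r+1)\sum_i(1+c_i)^2$. This sum is invariant under cyclic shifts. Its average over forests therefore equals its average over all sequences. The proportion of sequences with $c_i\ge j$ is $\binom{2n-j}{n-L-j}/\binom{2n}{n-L}\le2^{-j}$. Hence the average of $D/n$ is at most $C(r+1)$. Since $B(n,0)\le4^nn^{-3/2}$, this settles the case $r=0$.

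*Lengths.* Put $\theta=\sqrt{r/n}\le1$. Since $e^{-L^2/4n}\le e^{r-\theta L}$, the sum over the lengths is bounded by a product over kernel edges. Each of the at most $2r-1$ spanning tree edges contributes $\sum_{\ell\ge1}e^{-\theta\ell}\le1/\theta$. The left side of (3) is thus at most
$$(Cr)^r\cdot C(r+1)\cdot\frac{e^r}{n}\cdot\Big(\frac nr\Big)^{r-1/2}\Big[\sum_{\ell\ge1}q(\ell)e^{-\theta\ell}\Big]^r .$$
The factors $r^r$ cancel, and (3) follows. ∎

For $q(\ell)=\mu+\nu\ell^{-1/2}$ with $\mu,\nu\ge0$, the bracket in (3) is at most
$$C\mu\,n^{3/2}r^{-1/2}+C\nu\,n^{5/4}r^{-1/4}.\tag{5}$$
Sum over $r$, using $(y+z)^r\le2^{-r}\big((4y)^r+(4z)^r\big)$ and $(z/r)^r\le e^z$. We obtain
$$4^{-n}\sum_{M\in\mathcal M_n}\frac{D(M)}n\prod_i\Big(\mu+\frac\nu{\sqrt{\ell_i}}\Big)\le Cn^{-3/2}\exp\big(C\mu^2n^3+C\nu^4n^5\big).\tag{6}$$
With $\mu=1/N$ and $\nu=C_0/W$, the two scales in (6) are $n\asymp N^{2/3}$ and $n\asymp W^{4/5}$. They coincide at $W=N^{5/6}$.

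## 5. Proof of Theorem 1

Put $T=N^{2/3}$ and $\varepsilon=N^{5/6}/W$, and assume $\varepsilon\le1$.

**Proposition 5.** *Fix $k\ge1$ and $0<a<b$. There is $C=C(k,a,b)$ such that, with sums over all integers $m_1,\dots,m_k\in[aT,bT]$,*
$$\frac1{T^k}\sum\Big|\mathbb E\prod_i\operatorname{tr}X^{m_i}-\mathbb E\prod_i\operatorname{tr}Y^{m_i}\Big|\le C\varepsilon,\qquad\frac1{T^k}\sum\mathbb E\prod_i\operatorname{tr}Y^{m_i}\le C.$$
*Moreover, $\mathbb E\operatorname{tr}X^m\le C$ and $\mathbb E\operatorname{tr}Y^m\le C$ for each integer $m\in[aT,bT]$.*

*Proof.* For $M\in\mathcal M_n$ put
$$u(M)=N\prod_i\Big(\frac1N+\frac{C_0}{N^{5/6}\sqrt{\ell_i}}\Big),\qquad U(M)=\frac{D(M)}n\,u(M).\tag{7}$$
Extend $u$ and $U$ to gluings by multiplying over components. Each factor $D(M)/n$ is at least $1$. So a gluing with $n$ edges satisfies $w_0,w\le\bar w\le u\le U$ and $Du\le nU$.

*One gluing.* We claim that every gluing in question satisfies
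$$|w-w_0|+(w-w_*)\le C\varepsilon U.\tag{8}$$
Expand the product defining $\bar w$. Every term other than $w_0$ is at most $\varepsilon$ times the corresponding term of $u$. By Lemma 3, $|w-w_0|\le\varepsilon u$.

If there is no loop or multiple edge, Lemma 3 gives $w-w_*\le4U(n/d+n^2/d^2)$, and $n/d\le CT/W\le C\varepsilon$. Otherwise some chord has length at most $2$. Its factor in $\bar w$ is at most $C/W$, which is at most $C\varepsilon$ times its factor in $u$. Thus $w-w_*\le\bar w\le C\varepsilon u$. This proves (8).

*Summation.* By (6),
$$4^{-n}\sum_{M\in\mathcal M_n}U(M)\le C\qquad(aT/2\le n\le kbT/2).\tag{9}$$
With Lemma 2, this gives the last assertion of the proposition.

A connected gluing of $j$ polygons, *including the numbers of their sides*, is determined by its map and the marked oriented corners of the other $j-1$ polygons. Indeed, cutting the surface along the edges recovers the polygons. A map with $n$ edges has $4n$ oriented corners. Therefore
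$$\sum_{m_1,\dots,m_j\in[aT,bT]}\ \sum_{\Gamma\text{ connected}}4^{-n}U(\Gamma)\le\sum_{aT/2\le n\le kbT/2}C(4n)^{j-1}\le CT^j\qquad(j\le k).\tag{10}$$
An arbitrary gluing consists of a partition of the $k$ polygons and a connected gluing of each block. So the sum of $4^{-n}U(\Gamma)$ over all exponents and all gluings is at most $CT^k$. Lemma 2 and (8) finish the proof. ∎

It remains to pass from moments to point processes. Let $\varepsilon\to0$. Steps 1 and 2 apply equally to $X$ and $Y$.

**Step 1: tightness.** Since $\mathbb E\operatorname{tr}X^{2\lfloor T\rfloor}\le C$, for every real $R$ we have
$$\limsup_N\,\mathbb E\,\Xi_N([R,\infty))\le Ce^{-R}.\tag{11}$$
So $(\Xi_N)$ is tight in the vague topology. Pass to a subsequence along which $\Xi_N\to\Xi$ in distribution.

**Step 2: averaged powers.** For $I=[a,b]\subset(0,\infty)$, put
$$f_I(\alpha)=\frac1{2T}\sum_{m=2\lfloor aT\rfloor}^{2\lfloor bT\rfloor}\alpha^m,\qquad\phi_I(\xi)=\int_Ie^{t\xi}\,dt .$$
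The sum begins and ends with an even power, so $f_I\ge0$ on $\mathbb R$. Also $f_I(1+\xi/2T)\to\phi_I(\xi)$ locally uniformly.

To control the tails, let $g(\alpha)=\alpha^{2\lfloor aT/2\rfloor}+\alpha^{2\lfloor2bT\rfloor}$. By Proposition 5, $\mathbb E\operatorname{tr}g(X)\le C$. For $\alpha\le0$, summing the geometric series gives $f_I(\alpha)\le g(\alpha)/2T$. For $\alpha>0$ with $2T|\alpha-1|\ge R$, every power $\alpha^m$ in $f_I$ is at most $(e^{-aR/2}+o(1))\,g(\alpha)$. Hence
$$\limsup_N\,\mathbb E\sum_{|\xi_i|\ge R}f_I(\alpha_i)\le Ce^{-aR/2}\qquad(R>0).\tag{12}$$

Truncate with a continuous cutoff equal to $1$ on $[-R,R]$, then let $N\to\infty$ and $R\to\infty$. By (12), $\operatorname{tr}f_I(X)\to\Xi(\phi_I)$ in distribution, jointly for finitely many $I$. By Proposition 5, every moment of $\operatorname{tr}f_I(X)$ is bounded. Uniform integrability gives
$$\mathbb E\prod_{j=1}^k\operatorname{tr}f_{I_j}(X)\ \longrightarrow\ \mathbb E\prod_{j=1}^k\Xi(\phi_{I_j})=\int_{I_1\times\dots\times I_k}\Lambda_k(t)\,dt<\infty,\tag{13}$$
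where $\Lambda_k(t)=\int e^{t\cdot\xi}\,\mathbb E\,\Xi^{\otimes k}(d\xi)$. The function $\Lambda_k$ is convex and finite almost everywhere on $(0,\infty)^k$. It is therefore finite and continuous there.

**Step 3: identification.** By (G), formula (13) holds for $Y$ with $\mathcal A_\beta$ in place of $\Xi$. By Proposition 5, the left sides for $X$ and $Y$ differ by $O(\varepsilon)$. So the Laplace transforms of $\mathbb E\,\Xi^{\otimes k}$ and $\mathbb E\,\mathcal A_\beta^{\otimes k}$ have equal integrals over all boxes, and hence agree on $(0,\infty)^k$. The two measures are therefore equal for every $k$.

For continuous compactly supported $h$, the variables $\Xi(h)$ and $\mathcal A_\beta(h)$ thus have the same moments. The latter has exponential moments, so they have the same law. Hence $\Xi$ has the law of $\mathcal A_\beta$, and the whole sequence $\Xi_N$ converges vaguely in distribution.

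Finally, by (11), the probability of a point in $[R,\infty)$ is at most $Ce^{-R}+o(1)$. This extends the convergence to all continuous $h$ with support bounded below. It also gives
$$\mathbb P(\xi_1\le s)\to\mathbb P\big(\mathcal A_\beta((s,\infty))=0\big).$$
Theorem 1 is proved. ∎

## 6. The companion theorems

**Theorem 2** ([So, Theorem 1.3]). *If $W/\log N\to\infty$, then $\|H\|/(2\sqrt{2W})\to1$ in probability.*

*Proof.* Choose $\log N\ll n\ll W$. By Lemmas 2 and 3 and (6),
$$\mathbb E\operatorname{tr}X^{2n}\le CN\exp\big(Cn^3/N^2+Cn^5/W^4\big)=e^{o(n)}.$$
Markov's inequality gives the upper bound. The lower bound follows from the semicircle law of [BMP]: when $W\to\infty$, the empirical eigenvalue distribution of $X$ converges in probability to the semicircle distribution on $[-1,1]$. ∎

**Theorem 3** ([So, Theorem 1.2]). *Suppose $W\to\infty$ and $W/N^{5/6}\to0$, and put*
$$\sigma^{(N)}=\frac{W^{6/5}}N\sum_i\delta_{2W^{4/5}(1-\alpha_i)}.$$
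*There is a deterministic measure $\sigma$, depending only on $\beta$, such that $\sigma^{(N)}(h)\to\sigma(h)$ in probability for every bounded continuous $h$ with support bounded above. The same holds at the left edge. As $\lambda\to+\infty$,*
$$\sigma((-\infty,\lambda])=\frac2{3\pi}\lambda^{3/2}+O(\lambda^{1/2}),\qquad\sigma((-\infty,-\lambda])\le Ce^{-c\lambda^{5/4}}.$$

The remainder stated in [So] is $O(\lambda)$.

*Proof.* Put $K=W^{6/5}$ and $T=K^{2/3}$, so that $K\to\infty$ and $K/N\to0$. Define $u$ and $U$ by (7) with $K$ in place of $N$. Then (9) and (10) still hold, and every map satisfies $\bar w\le(N/K)u$. Let $A_n=4^{-n}\sum w(\Gamma)$, summed over the gluings of one $2n$-gon. In Steps 1 and 2, let $n/T\to t>0$.

**Step 1: $\frac KN(A_n-\mathbb E\operatorname{tr}X^{2n})\to0$.** By Lemma 2, it suffices to bound $\frac KN4^{-n}\sum(w-w_*)$. By Lemma 3 and (9), maps with no loop or multiple edge contribute $O(T/d)=o(1)$.

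Every other map has a chord of length at most $2$. Add $K^{-3/4}\mathbf 1_{\ell_i\le2}$ to each chord factor in $U$. This multiplies the value of $U$ on such a map by at least $cK^{1/12}$. It adds only $O(nK^{-3/4})=o(1)$ to the bracket in (3), so (9) remains true. These maps therefore contribute $O(K^{-1/12})$.

**Step 2: the limit of $A_n$.** We show that
$$\frac KNA_n\to2F(t),\qquad F(t)=t^{-3/2}\sum_{r\ge0}\gamma_r\,t^{5r/4},\tag{14}$$
where $\gamma_0=1/(2\sqrt\pi)$ and $0\le\gamma_r\le(Cr^{-1/4})^r$ for $r\ge1$.

The gluings of one polygon are the maps with one face, required to be orientable if $\beta=2$. These conditions depend only on the kernel. Rank $0$ contributes $K4^{-n}B(n,0)\to\pi^{-1/2}t^{-3/2}$.

Fix a kernel of rank $r\ge1$, with $E\le3r-1$ edges. The weight $w$ does not depend on the planted trees. For $s\in(0,\infty)^E$, put $\ell_e=\lceil s_eK^{1/3}\rceil$ and $|s|=\sum s_e$. The contribution of this kernel to $\frac KNA_n$ is exactly
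$$K^{(E-3r+1)/3}\int_{(0,\infty)^E}\big[T4^{-n}B(n,L)\big]\,\big[K^rw/N\big]\,ds.\tag{15}$$
By (4) and Stirling's formula, the first bracket is at most $Ce^{-c|s|^2}$ and tends to $2\pi^{-1/2}t^{-3/2}|s|e^{-|s|^2/t}$. By Lemma 3, the second is at most $\prod_{\text{chords}}(1+C_0s_e^{-1/2})$.

To find the limit of the second bracket, orient the kernel edges, expand each $S^{\ell_e}$ in the Fourier basis, and sum over the vertex labels:
$$K^rw/N=(K/N)^r\sum_j\prod_e\hat S(j_e)^{\ell_e}.$$
The sum runs over flows modulo $N$ on the kernel. The values of $j$ on the $r$ chords are free, and every $j_e$ is a fixed integer linear form in them. This is a Riemann sum in $y=jK/N\in\mathbb R^r$, dominated by means of (1) on the chords. When $Wj/N\to0$, we have $\hat S(j)=1-(\frac{2\pi^2}3+o(1))(Wj/N)^2$. So the sum tends to
$$\int_{\mathbb R^r}\exp\Big(-\frac{2\pi^2}3\sum_es_ey_e^2\Big)\,dy,$$
which is homogeneous of degree $-r/2$ in $s$.

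By dominated convergence, (15) tends to $0$ if $E<3r-1$. If $E=3r-1$, the substitution $s\mapsto\sqrt t\,s$ shows that its limit is a constant times $t^{-3/2+5r/4}$. Finally, (3) and (5), with $\mu=1/N$ and $\nu=C_0/W$, justify summing the limits over $r$ and give the bound on $\gamma_r$. This proves (14).

**Step 3: concentration.** By Steps 1 and 2, $\frac KN\mathbb E\operatorname{tr}f_I(X)\to\int_IF$. Apply the upper bound of Lemma 2 to two polygons, and use (10) for the connected gluings. This gives
$$\mathbb E\Big(\frac KN\operatorname{tr}f_I(X)\Big)^2\le\Big(\frac K{2NT}\sum_{n=\lfloor aT\rfloor}^{\lfloor bT\rfloor}A_n\Big)^2+\frac{CK}N\ \longrightarrow\ \Big(\int_IF\Big)^2 .$$
So $\frac KN\operatorname{tr}f_I(X)\to\int_IF$ in probability.

Since $\frac KN\mathbb E\operatorname{tr}X^{2n}$ is bounded for $n\asymp T$, estimates (11) and (12) hold for the reflection of $\sigma^{(N)}$. As in Section 5, every subsequential limit $\sigma$ satisfies $\int\phi_I(-\lambda)\,d\sigma(\lambda)=\int_IF$ almost surely, for all $I$ with rational endpoints. Hence
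$$\int e^{-t\lambda}\,d\sigma(\lambda)=F(t)\qquad(t>0).$$
This determines $\sigma$, and with (11) it proves the stated convergence.

**Step 4: the tails.** The bound on $\gamma_r$ gives $F(t)\le Ce^{Ct^5}$ for $t\ge1$. Thus $\sigma((-\infty,-\lambda])\le Ce^{-t\lambda+Ct^5}$. Taking $t=c\lambda^{1/4}$ gives the left tail.

For the right tail, let $d\rho=\pi^{-1}\sqrt{\lambda_+}\,d\lambda$, whose Laplace transform is $\gamma_0t^{-3/2}$. By analytic continuation of the series for $F$, the Laplace transform of $\sigma-\rho$ is $O(|z|^{-1/4})$ for $\operatorname{Re}z>0$ and $|z|\le2$. Let $\varphi(v)=\int_{-1}^1\hat\varphi(y)e^{-iyv}\,dy$ be a nonnegative Schwartz function. Integrate $\varphi(v)e^{-\eta v}$ against $\sigma-\rho$ and let $\eta\downarrow0$. We get
$$|\sigma(\varphi)-\rho(\varphi)|\le C\int_{-1}^1|\hat\varphi(y)|\,|y|^{-1/4}\,dy.\tag{16}$$

Fix one such function $\psi$ with integral $1$. Applying (16) to its translates gives $\sigma([v,v+1])\le C(1+|v|)^{1/2}$. Now take $\varphi=\psi*\mathbf 1_{[0,\lambda]}$. Then $|\hat\varphi(y)|\le C\min(\lambda,1/|y|)$, so the right side of (16) is $O(\lambda^{1/4})$. Moreover,
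$$|\varphi(v)-\mathbf 1_{[0,\lambda]}(v)|\le C(1+|v|)^{-2}+C(1+|v-\lambda|)^{-2},$$
and the integral of this bound against $\sigma+\rho$ is $O(\lambda^{1/2})$. Since $\rho([0,\lambda])=\frac2{3\pi}\lambda^{3/2}$ and $\sigma((-\infty,0])<\infty$, the proof is complete. ∎
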